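\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\II}{\mathbb{I}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\minLL}{\underline{\mathbb{L}}}
\newcommand{\abold}{\mathbf{a}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\half}{\tfrac12}

\title{Generalised Pinsker Inequalities from Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reid and Williamson found the best possible lower bound on an arbitrary
$f$-divergence given $n$ generalised variational divergences. We give a short,
self-contained proof. Their bound is a minimum over a box of slopes. We read
the slopes as masses of level sets of the likelihood ratio, and the box then
says only that an average over an interval lies in that interval. The bound
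follows from Jensen's inequality on $n+1$ cells, and the same computation read
backwards produces an extremal pair on $n+1$ points. The proof uses no integral
representation of divergences, no realisation theorem for risk curves and no
extreme point theory.
\end{abstract}

\section{Introduction}

How small can one divergence between distributions $P$ and $Q$ be when others
are known? The oldest answer is Pinsker's inequality $\KL\ge V^2/2$, which
compares the Kullback-Leibler and variational divergences.
Vajda~\cite{Vajda} asked for the exact lower bound on $\KL$ as a function of
$V$, and Fedotov et al.~\cite{FHT} described it parametrically.

Reid and Williamson~\cite[Theorem~6]{RW} solved a much more general problem.
They bounded any $f$-divergence in terms of the values
$V_{\pi_1},\ldots,V_{\pi_n}$ of $n$ generalised variational divergences, and
showed that their bound cannot be improved. Their proof represents the
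divergence as an integral of a Bayes risk curve, majorises that curve by an
envelope of tangents, and obtains tightness from a result of
Torgersen~\cite{Torgersen} that every admissible concave function is a risk
curve. Guntuboyina et al.~\cite{GSS} later reduced the problem to distributions
on $n+1$ points. They derive this from a more general theorem, whose proof uses
the same two results together with Choquet's theorem and an analysis of extreme
points.

In this paper we prove the whole theorem of Reid and Williamson (the bound, its
tightness and its explicit formulae) by elementary means. It appears below as
Theorem~\ref{thm:main}. The case $n=1$ includes the following known bounds.

\begin{corollary}\label{cor:special}
Let $V=V(P,Q)<2$. The Hellinger, Jeffreys, symmetric $\chi^2$, Pearson $\chi^2$
and Kullback-Leibler divergences satisfy the tight inequalities
\begin{gather*}
h^2\ge 2-\sqrt{4-V^2},\qquad
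\mathrm{J}\ge V\ln\frac{2+V}{2-V},\qquad
\Psi\ge\frac{8V^2}{4-V^2},\\
\chi^2\ge\begin{cases}V^2,&V<1,\\ V/(2-V),&V\ge1,\end{cases}\\
\KL\ge\min_{0\le u\le 1-V/2}\
\Bigl(u+\frac V2\Bigr)\ln\frac{u+V/2}{u}
+\Bigl(1-u-\frac V2\Bigr)\ln\frac{1-u-V/2}{1-u}.
\end{gather*}
\end{corollary}

Our proof cuts the sample space into $n+1$ cells according to the likelihood
ratio. Such coarsening is a classical device. What we add is the observation
that the parameters of the Reid--Williamson formula are exactly the cumulative
masses of the cells, and that their constraints are exactly the conditions for
such cells to exist. One identity therefore yields both the bound and the
distributions that attain it.

Section~\ref{sec:background} sets up the notation and proves that identity.
Section~\ref{sec:main} states the theorem and Section~\ref{sec:proof} proves it.
Appendix~\ref{app:history} discusses earlier work and the origin of the ideas
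we use. Appendix~\ref{app:ac} deals with an alternative convention for singular
distributions.

\section{Background Results and Notation}\label{sec:background}

Everything in this section is standard. We include the short derivations.

\subsection{Notational Conventions}

The minimum of $x$ and $y$ is $x\wedge y$, the unit mass at $x$ is $\delta_x$,
and $[g]_u^v:=g(v)-g(u)$. Distributions are probability measures on a
measurable space $\Xcal$. To a pair $P,Q$ we attach
\[
\mu:=P+Q,\qquad \tau:=\frac{dQ}{d\mu}\colon\Xcal\to[0,1].
\]
Thus $\mu(\Xcal)=2$ and $dP/d\mu=1-\tau$.

\subsection{Csisz\'ar $f$-divergences}

Let $f\colon(0,\infty)\to\reals$ be convex with $f(1)=0$. Put
\[
F(t):=t\,f\Bigl(\frac{1-t}{t}\Bigr),\qquad 0<t<1.
\]
Since $f$ is a supremum of affine functions $s\mapsto cs+d$, the function $F$
is the supremum of the functions $t\mapsto c(1-t)+dt$, and so is convex. We
extend it by limits to a continuous convex map
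$F\colon[0,1]\to(-\infty,\infty]$. Note that $F(\half)=0$. The
\emph{$f$-divergence}~\cite{AliSilvey,Csiszar} is
\begin{equation}\label{eq:If}
\II_f(P,Q):=\int_{\Xcal}F(\tau)\,d\mu .
\end{equation}
This equals $\int f(dP/dQ)\,dQ$ when $P\ll Q$, and is the usual
extension~\cite{LV} otherwise. The choice $f(s)=|s-1|$ gives the variational
divergence $V$.

\subsection{Weight Functions}\label{sub:weight}

The bound of \cite{RW} is written in terms of the \emph{weight}
\[
\gamma_f(\pi):=\frac{1}{\pi^3}\,f''\Bigl(\frac{1-\pi}{\pi}\Bigr),
\qquad 0<\pi<1,
\]
an antiderivative $\Gamma_f$ of $\gamma_f$, and an antiderivative
$\bar\Gamma_f$ of $\Gamma_f$. With $s=(1-t)/t$ we have $F'(t)=f(s)-f'(s)/t$ and
$F''(t)=f''(s)/t^3$. Hence
\begin{equation}\label{eq:weight}
F''=\gamma_f .
\end{equation}
The computation involves only a smooth change of variable and smooth
multipliers, so it is valid in the distributional sense for every convex $f$.
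In general, then, $\gamma_f(\pi)\,d\pi$ is the Stieltjes measure of the right
derivative $F'_+$. We take $\Gamma_f$ right continuous, integrate over
$(u,v]\cap(0,1)$ when we write $\int_u^v$, and read $[\,\cdot\,]_u^v$ as a limit
at $u=0$ or $v=1$.

\subsection{Divergence and Risk}

For $\pi\in[0,1]$, the \emph{generalised variational divergence} $V_\pi$ is the
$f$-divergence of $f_\pi(s):=\pi\wedge(1-\pi)-(1-\pi)\wedge(\pi s)$. As
$4f_{1/2}(s)=|s-1|-(s-1)$, we have $V=4V_{1/2}$. Substituting $f_\pi$ in
\eqref{eq:If} gives
\begin{equation}\label{eq:risk}
\minLL(\pi,P,Q):=\pi\wedge(1-\pi)-V_\pi(P,Q)
=\int_\Xcal\min\{(1-\pi)\tau,\ \pi(1-\tau)\}\,d\mu .
\end{equation}
This is the 0-1 Bayes risk for the prior $\pi$. Since $\tau$ and $1-\tau$ both
integrate to $1$, it lies between $0$ and $\pi\wedge(1-\pi)$.

\begin{lemma}\label{lem:risk}
If $E$ is measurable, $\tau\le\pi$ on $E$ and $\tau\ge\pi$ off $E$, then
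\[
\minLL(\pi,P,Q)=Q(E)+\pi\,\bigl(1-\mu(E)\bigr).
\]
\end{lemma}

\begin{proof}
The minimum in \eqref{eq:risk} is its first entry on $E$ and its second entry
off $E$. So the integral is $(1-\pi)Q(E)+\pi(1-P(E))$.
\end{proof}

\section{Main Result}\label{sec:main}

Fix $n\ge1$, points $0=\pi_0<\pi_1<\cdots<\pi_n<\pi_{n+1}=1$, and distributions
$P,Q$ on $\Xcal$. The data are the numbers
\[
\psi_i:=\pi_i\wedge(1-\pi_i)-V_{\pi_i}(P,Q),\qquad i=0,\ldots,n+1,
\]
of which $\psi_0$ and $\psi_{n+1}$ are zero. Their difference quotients
$\sigma_i:=(\psi_{i+1}-\psi_i)/(\pi_{i+1}-\pi_i)$, $i=0,\ldots,n$, define the box
\[
A_n:=\{\abold\in\reals^n:\ \sigma_i\le a_i\le\sigma_{i-1},\ i=1,\ldots,n\}.
\]
For $\abold\in\reals^n$ set $a_0:=1$, $a_{n+1}:=-1$ and
$b_i:=\psi_i-a_i\pi_i$, so that $b_0=0$ and $b_{n+1}=1$. For $i=0,\ldots,n$ let
\[
m_i:=a_i-a_{i+1},\qquad q_i:=b_{i+1}-b_i,\qquad \tilde\pi_i:=q_i/m_i ,
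\]
with $\tilde\pi_i:=(\pi_i+\pi_{i+1})/2$ if $m_i=0$.

\begin{theorem}[Reid and Williamson]\label{thm:main}
Let $f$ be convex with $f(1)=0$.
\begin{enumerate}
\item[\rm(a)] For all $P$ and $Q$,
\begin{equation}\label{eq:main}
\II_f(P,Q)\ \ge\ \min_{\abold\in A_n}D(\abold),\qquad
D(\abold):=\sum_{i=0}^n m_i\,F(\tilde\pi_i).
\end{equation}
\item[\rm(b)] If $\Xcal$ can be partitioned into $n+1$ non-empty measurable
sets, the bound is tight: some pair of distributions on $\Xcal$ with the same
values of $V_{\pi_1},\ldots,V_{\pi_n}$ attains it.
\item[\rm(c)] For $\abold\in A_n$ there is $j\in\{1,\ldots,n\}$ with
$\tilde\pi_{j-1}\le\half\le\tilde\pi_j$. For any such $j$ put
\begin{align*}
(\bar\pi_0,\ldots,\bar\pi_{n+1})&:=
(\tilde\pi_0,\ldots,\tilde\pi_{j-1},\half,\tilde\pi_j,\ldots,\tilde\pi_n),\\
(\alpha_i,\beta_i)&:=
\begin{cases}(1-a_{i+1},\,-b_{i+1}),&i<j,\\ (-1-a_i,\ 1-b_i),&i\ge j.\end{cases}
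\end{align*}
Then
\begin{align}
D(\abold)&=\sum_{i=0}^n\int_{\bar\pi_i}^{\bar\pi_{i+1}}
(\alpha_i\pi+\beta_i)\,\gamma_f(\pi)\,d\pi\label{eq:integral}\\
&=\sum_{i=0}^n\Bigl[(\alpha_i\pi+\beta_i)\,\Gamma_f(\pi)
-\alpha_i\,\bar\Gamma_f(\pi)\Bigr]_{\bar\pi_i}^{\bar\pi_{i+1}}.
\label{eq:evaluated}
\end{align}
\end{enumerate}
\end{theorem}

Expressions \eqref{eq:integral} and \eqref{eq:evaluated} are the two forms of
the bound in \cite[Theorem~6]{RW}.\footnote{We have repaired three slips in the
statement printed in \cite{RW}. It leaves $a_0$ and $a_{n+1}$ undefined, the
indices in $j$, $\alpha$ and $\beta$ are displaced by one, and its $\beta$ is
the intercept of a tangent rather than of the integrand. Our integrand is
$\pi\wedge(1-\pi)-\min_k(a_k\pi+b_k)$, which is the function $\phi_\abold$
constructed in the proof there and used in its calculations for $n=1$.}
Tightness is asserted there when $\Xcal$ has a connected component, meaning a
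non-degenerate one such as an interval. The hypothesis of (b) is weaker: it
holds for every $n$ in any infinite Hausdorff space with its Borel sets, and
also in finite spaces with at least $n+1$ points.

Taking $n=1$ and $\pi_1=\half$ recovers \cite[Theorem~7]{RW}. As in
Gilardoni~\cite{Gilardoni}, the symmetric case does not need the assumption,
made in \cite{RW}, that $\gamma_f$ is convex.

\begin{theorem}\label{thm:special}
With $V=V(P,Q)$,
\[
\II_f(P,Q)\ge\min_{0\le u\le1-V/2}
\II_f\bigl((u+\tfrac V2,\,1-u-\tfrac V2),\ (u,\,1-u)\bigr),
\]
and this is tight if $\Xcal$ splits into two non-empty measurable sets. If
$\gamma_f$ is symmetric about $\half$, the minimum equals
$F(\half-\tfrac V4)+F(\half+\tfrac V4)$.
\end{theorem}

\section{Proof of Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The box.} Expanding the definitions gives
\[
q_i-\pi_im_i=(\pi_{i+1}-\pi_i)(\sigma_i-a_{i+1}),\qquad
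\pi_{i+1}m_i-q_i=(\pi_{i+1}-\pi_i)(a_i-\sigma_i).
\]
The inequalities $\sigma_0\le a_0$ and $a_{n+1}\le\sigma_n$ always hold, because
$\psi_1\le\pi_1$ and $\psi_n\le1-\pi_n$. Hence $\abold\in A_n$ if and only if
\begin{equation}\label{eq:cell}
\pi_i\,m_i\le q_i\le\pi_{i+1}\,m_i,\qquad i=0,\ldots,n.
\end{equation}
In that case $m_i\ge0$, $q_i=m_i\tilde\pi_i$ and
$\tilde\pi_i\in[\pi_i,\pi_{i+1}]$.

\medskip\noindent\emph{(a) The bound.}
Let $E_0:=\emptyset$, $E_{n+1}:=\Xcal$ and $E_i:=\{\tau<\pi_i\}$ for
$i=1,\ldots,n$. Choose
\[
a_i:=1-\mu(E_i),
\]
which agrees with $a_0=1$ and $a_{n+1}=-1$. Lemma~\ref{lem:risk} says that
$Q(E_i)=b_i$. The cells $B_i:=E_{i+1}\setminus E_i$ therefore satisfy
\[
\mu(B_i)=m_i,\qquad \int_{B_i}\tau\,d\mu=Q(B_i)=q_i .
\]
Since $\pi_i\le\tau\le\pi_{i+1}$ on $B_i$, condition \eqref{eq:cell} holds and
$\abold\in A_n$. On each cell of positive mass the mean of $\tau$ is
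$\tilde\pi_i$, so by Jensen's inequality
\[
\II_f(P,Q)=\sum_{i=0}^n\int_{B_i}F(\tau)\,d\mu
\ \ge\ \sum_{i=0}^n m_iF(\tilde\pi_i)=D(\abold).
\]
To see that the minimum in \eqref{eq:main} exists, write $F$ as the supremum of
its affine minorants $c+dt$. Then $m_iF(\tilde\pi_i)=\sup(cm_i+dq_i)$ is a
supremum of affine functions of $\abold$. So $D$ is convex and lower
semicontinuous on the non-empty compact set $A_n$.

\medskip\noindent\emph{(b) Tightness.}
Let $\abold$ be any point of $A_n$. Partition $\Xcal$ into non-empty measurable
sets $B_0,\ldots,B_n$, pick $x_i\in B_i$, and define
\[
P_\abold:=\sum_{i=0}^n(m_i-q_i)\,\delta_{x_i},\qquad
Q_\abold:=\sum_{i=0}^n q_i\,\delta_{x_i}.
\]
These are distributions, since $0\le q_i\le m_i$ by \eqref{eq:cell} and the
$m_i$ and $q_i$ telescope to $2$ and $1$. For this pair $\mu(B_i)=m_i$ and
$\tau=\tilde\pi_i$ on $B_i$, so $\II_f(P_\abold,Q_\abold)=D(\abold)$. As
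$\tilde\pi_k\in[\pi_k,\pi_{k+1}]$ for all $k$, Lemma~\ref{lem:risk} applies at
$\pi_i$ with $E=B_0\cup\cdots\cup B_{i-1}$. It gives
\[
\minLL(\pi_i,P_\abold,Q_\abold)
=\sum_{k<i}q_k+\pi_i\Bigl(1-\sum_{k<i}m_k\Bigr)=b_i+\pi_ia_i=\psi_i .
\]
Thus $V_{\pi_i}(P_\abold,Q_\abold)=V_{\pi_i}(P,Q)$ for all $i$. Now take
$\abold$ to be a minimiser of $D$.

\medskip\noindent\emph{(c) The explicit forms.}
The $\tilde\pi_i$ are non-decreasing and have weighted mean
$\sum q_i/\sum m_i=\half$, so $j$ exists. Integration by parts shows that
\eqref{eq:integral} equals \eqref{eq:evaluated} for any choice of
antiderivatives. By \eqref{eq:weight} we may choose $\bar\Gamma_f=F$ and
$\Gamma_f=F'_+$.

Let $c_i(\pi):=\alpha_i\pi+\beta_i$. The definition of $(\alpha_i,\beta_i)$ also
makes sense for $i=-1$ and $i=n+1$, where it gives $c_{-1}=c_{n+1}=0$.
Subtracting, and using $q_k=m_k\tilde\pi_k$, we find
\begin{gather*}
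c_i(\pi)-c_{i-1}(\pi)=w_i\,(\pi-\bar\pi_i),\qquad i=0,\ldots,n+1,\\
(w_0,\ldots,w_{n+1}):=(m_0,\ldots,m_{j-1},-2,m_j,\ldots,m_n).
\end{gather*}
The terms of \eqref{eq:evaluated} that are evaluated at $\bar\pi_i$ therefore
add up to
\[
w_i\bigl(F(\pi)+(\bar\pi_i-\pi)F'_+(\pi)\bigr)\Big|_{\pi=\bar\pi_i}
=w_iF(\bar\pi_i).
\]
This remains true as a limit when $\bar\pi_i=0$, because for $\pi<\half$
convexity gives
$F(\pi)-\pi F'_+(\half)\le F(\pi)-\pi F'_+(\pi)\le F(0)$. The case
$\bar\pi_i=1$ is symmetric. Summing over $i$ yields
$D(\abold)-2F(\half)=D(\abold)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special} and
Corollary~\ref{cor:special}]
Here $\psi:=\psi_1=\half-\tfrac V4$ and $A_1=[-2\psi,2\psi]$, and the pair
built in (b) is
\[
P_a=(1-\psi-\tfrac a2,\ \psi+\tfrac a2),\qquad
Q_a=(\psi-\tfrac a2,\ 1-\psi+\tfrac a2).
\]
Putting $u=\psi-\tfrac a2$ gives the first claim.

If $\gamma_f$ is symmetric, then \eqref{eq:weight} shows that
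$F(t)-F(1-t)=c(2t-1)$ on $(0,1)$ for some constant $c$. Since $2\tau-1$
integrates to zero, $\II_f$ is symmetric in its arguments. Replacing $a$ by
$-a$ exchanges the two distributions and the two points. So the convex function
$D$ is even, and its minimum is $D(0)=F(\psi)+F(1-\psi)$. When $\gamma_f$ has no
atom at $\half$ we have $c=F'(\half)$, and this value is the expression
$2[\bar\Gamma_f(\psi)+\tfrac V4\Gamma_f(\half)-\bar\Gamma_f(\half)]$
of~\cite{RW}.

For $h^2$, $\mathrm J$ and $\Psi$, the function $F(t)$ is respectively
\[
1-2\sqrt{t(1-t)},\qquad (1-2t)\ln\frac{1-t}{t},\qquad\frac{(1-2t)^2}{t(1-t)} .
\]
Each is symmetric, so the bound is $2F(\psi)$. For $\chi^2$ the two-point
divergence is $V^2/(4u(1-u))$, which is least at
$u=\half\wedge(1-\tfrac V2)$. For $\KL$ the stated bound is the two-point
minimum itself.
\end{proof}

\section{Conclusion}

The generalised Pinsker inequality is Jensen's inequality applied on $n+1$
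likelihood ratio cells. Each point $\abold$ of the box $A_n$ is a pair of
distributions on $n+1$ points with the prescribed generalised variational
divergences, and the objective is the $f$-divergence of that pair. This explains
why the bound is tight, and it expresses the bound directly in terms of $f$,
with no integrals to evaluate.

\appendix
\section{History of the Inequality and Its Proofs}\label{app:history}

For $n=1$, passing to the two cells on which $dP/dQ$ is above and below $1$ is
the classical route to Pinsker's inequality~\cite{Csiszar}. It underlies the
exact bounds of Fedotov et al.~\cite{FHT} and Gilardoni~\cite{Gilardoni}, and
Wienecke et al.~\cite{WKS} have recently applied it to quantum divergences.
Harremo\"es and Vajda~\cite{HV} determined the joint range of any two
$f$-divergences.

The theorem for general $n$ is due to Reid and Williamson~\cite{RW}, and also
appears in \cite{RW2}. We have kept their parametrisation. In their proof $a_i$
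is the slope of a tangent to the risk curve at $\pi_i$, and $\tilde\pi_i$ is the
point where two consecutive tangents cross. They rely on the integral
representation of $f$-divergences~\cite{OV,LV}. Identity \eqref{eq:weight} is
the differential form of the correspondence behind that representation. We use
it only in part (c), to translate \eqref{eq:main} into their notation.

The work closest to ours is that of Guntuboyina et al.~\cite{GSS}. Their
Theorem~2.1 shows that $n+2$ points suffice to minimise an $f$-divergence under
lower bounds on $n$ bounded divergences. Their Theorem~5.1 improves this to
$n+1$ points when the constraints are on the $V_{\pi_i}$, by merging points
whose likelihood ratios are not separated by a threshold. The sufficiency of
$n+1$ points and this use of merging are theirs. We merge at the outset, which
removes the need for their Theorem~2.1, and condition \eqref{eq:cell} then gives
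the explicit formula and its tightness together. Our argument does not replace
their Theorem~2.1 for other kinds of constraint.

Related constructions occur elsewhere. The image of $\mu$ under $\tau$ is
Blackwell's standard measure~\cite{Blackwell}. Tal and Vardy~\cite{TV} degrade
channels by merging outputs with neighbouring likelihood ratios. Doroshenko et
al.~\cite{DGKKM} build discrete pairs of distributions from piecewise linear
hockey-stick curves, much as we do in part (b).

\section{Absolutely Continuous Pairs}\label{app:ac}

The main text of \cite{RW} sets $\II_f(P,Q)=\infty$ unless $P\ll Q$, and
mentions the general definition in a footnote. Under that convention the data
come from a pair with $P\ll Q$, and parts (a) and (c) are unaffected. We check
that the bound is still the infimum over absolutely continuous pairs with the
given data.

Let $\abold$ minimise $D$. Since $q_i\ge\pi_im_i$, we have $P_\abold\ll Q_\abold$
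unless $q_0=0<m_0$, that is, unless $a_1=\sigma_0<1$. Suppose this happens, and
let $\abold^*\in A_n$ be the vector obtained from $(P,Q)$ in part (a). Then
$m_0^*\ge1-\sigma_0>0$, and $P\ll Q$ forces $q_0^*>0$. Hence
$\sigma_1\le a_1^*<\sigma_0$.

We can therefore lower $a_1$ by a small $\varepsilon>0$ without leaving $A_n$.
This makes $q_0$ positive, so the resulting pair is absolutely continuous. Only
the terms $i=0,1$ of $D$ change, and at $\varepsilon=0$ they have $m_0>0$ and
$m_1\ge\sigma_0-\sigma_1>0$. By continuity of $F$, the divergence of the
perturbed pair tends to $D(\abold)$ as $\varepsilon\to0$.

\end{document}
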